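\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[textheight=24cm,textwidth=16cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\B}{\{0,1\}}
\newcommand{\G}{\mathbb{G}}
\def\Im{\mathrm{Im}}

\title{Universal automata networks:\\ a short proof through independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An automata network is a map $f:Q^n\to Q^n$ over a finite alphabet $Q$, and its interaction graph records the inputs on which each component $f_i$ depends. Bridoux, Picard Marchetto and Richard call $f$ universal when every non-empty digraph on $n$ vertices is the interaction graph of some network isomorphic to $f$. They proved that it is enough to test three digraphs: an acyclic digraph of height $1$, a single loop, and $n$ loops. We give a short proof of this theorem. The two digraphs made of loops show that one random letter of $Q$ carries $n$ independent variables, and from these variables one formula yields a copy of $f$ on any non-empty digraph. We also obtain short proofs of their characterization of the alphabets that admit a universal network, and of their theorem on Hamiltonian digraphs.
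\end{abstract}

\section{Introduction}

Let $Q$ be an alphabet with $q\geq 2$ letters. An \emph{automata network} with $n$ components is a map
\[
f=(f_1,\dots,f_n):Q^n\to Q^n,
\]
and $F(n,q)$ stands for the set of these maps. Two networks $f$ and $h$ are \emph{isomorphic}, written $f\sim h$, if $\pi\circ f=h\circ\pi$ for some permutation $\pi$ of $Q^n$. They then have the same dynamics, up to the names of the configurations.

\medskip
The \emph{interaction graph} $G(f)$ has vertex set $[n]=\{1,\dots,n\}$, and it has an arc $j\to i$ when $f_i$ \emph{depends on input} $j$, meaning that a change of $x_j$ alone can change $f_i(x)$. Much work has been devoted to the constraints that $G(f)$ puts on the dynamics; see the survey \cite{G20}. Since isomorphic networks may have different interaction graphs, it is natural to consider
\[
\G(f)=\{G(h)\mid h\sim f\},
\]
whose members are said to \emph{produce} $f$. The study of this set began in \cite{PR21,BPPR23}, where it is shown that, for $n\geq 5$, the complete digraph produces every network other than the identity and the constants.

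\medskip
The empty digraph produces only the constants, and no other digraph produces them. So the most one can ask is that $f$ be produced by every digraph on $[n]$ with at least one arc. Bridoux, Picard Marchetto and Richard \cite{BPR24} call such a network \emph{universal}. Their main theorem is the following.

\begin{theorem}[{\cite[Theorem 1]{BPR24}}]\label{thm:main}
Let $f\in F(n,q)$. Suppose that $f$ is produced by some acyclic digraph of height $1$, by a digraph whose only arc is a loop, and by the digraph whose arcs are the $n$ loops. Then $f$ is universal.
\end{theorem}

The original proof, which is the only one we know of, has three stages \cite[Lemmas 7--9]{BPR24}. The first characterizes the $2$-nilpotent networks produced by one loop, in terms of numbers of pre-images. The second shows, by induction on $n$, that $f$ is produced by $m$ loops for every $m\in[n]$. The third passes from $m$ loops to any digraph with $n-m$ sinks.

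\medskip
We go directly from the hypotheses to the target digraph. Take $x\in Q^n$ uniformly at random. The $n$ loops say that $f(x)$ consists of $n$ independent variables. The single loop says that all of them can be read from one letter. By independence, \emph{their joint distribution does not depend on the vertex at which each one is read}. So, given a digraph, we share out the variables among the vertices that have an out-neighbor, and each vertex stores those held by its in-neighbors. The resulting network is isomorphic to $f$. No induction, no divisibility argument and no intermediate digraph is needed.

\medskip
The same description of universal networks tells us for which alphabets they exist.

\begin{theorem}[{\cite[Theorem 2]{BPR24}}]\label{thm:alphabet}
Let $n,q\geq 2$. Some network in $F(n,q)$ is universal if and only if there are positive integers $q_1,\dots,q_n$ with $q=q_1\cdots q_n$ and $(q_1-1)\cdots(q_n-1)\geq 2^n$.
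\end{theorem}

In \cite{BPR24}, necessity is obtained through a reduction to networks with $2^n$ images, an extremal choice among them, and a computation with $p$-adic valuations. Here it comes from B\'ezout's identity and one expectation.

\medskip
Theorem~\ref{thm:alphabet} forces $q\geq 3^n$. For a fixed $q\geq 3$, one network can still be produced by almost all digraphs, because almost all digraphs are Hamiltonian \cite{W73} and because of the first part of the next theorem. A digraph is \emph{coverable} if its vertex set can be partitioned into cycles, loops included.

\begin{theorem}\label{thm:hamiltonian}
Let $n\geq 1$.
\begin{itemize}
\item[(a)] For $q\geq 3$, some $f\in F(n,q)$ with $2^n$ periodic points is produced by every Hamiltonian digraph on $[n]$.
\item[(b)] For $q\geq 4$, some $2$-nilpotent $f\in F(n,q)$ is produced by every coverable digraph on $[n]$.
\end{itemize}
\end{theorem}

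Part (a) is \cite[Theorems 3 and 10]{BPR24}. Part (b) is derived there, using a theorem of Gadouleau \cite{G18}, when $q$ or $q+1$ has a divisor $d$ with $9\leq d^2\leq q$. We get both parts from one construction, and the divisibility condition disappears.

\medskip
Several ingredients come from \cite{BPR24}. Our Lemma~\ref{lem:iso} extends the isomorphism test of its Lemma~4, and our Lemma~\ref{lem:extract} contains the easy direction of its Lemma~7. The map $\phi$ and the erasing of coordinates in our Lemma~\ref{lem:build} appear in its Lemma~5, for networks whose images all have equally many pre-images; erasing is also used in its Lemma~9. The new point is that this construction only needs independence, and that the hypotheses of Theorem~\ref{thm:main} supply it. The proofs below use no result from \cite{BPR24} or elsewhere.

\medskip
Section~\ref{sec:def} fixes the terminology and gives the isomorphism test. Theorems~\ref{thm:main} and \ref{thm:alphabet} are proved in Section~\ref{sec:universal}, and Theorem~\ref{thm:hamiltonian} in Section~\ref{sec:almost}. Section~\ref{sec:conclusion} lists some remaining questions.

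\section{Basic definitions}\label{sec:def}

From now on, networks are simply called functions. The names of the letters do not matter, so $Q$ may be any set of size $q$. We write $\Im(f)$ for the set of images of $f$. A function $f$ is \emph{$2$-nilpotent} if $f\circ f$ is constant and $f$ is not. This property is invariant under isomorphism.

\medskip
The \emph{height} of an acyclic digraph is the number of arcs in a longest path. By changing one input at a time, we see that $f_i(x)$ is determined by the letters $x_j$ with $j\to i$ in $G(f)$. In particular, $f_i$ is constant if and only if $i$ has no in-neighbor.

\medskip
A map defined on a finite set is viewed as a random variable, its argument being uniformly distributed. Two maps, possibly with different domains, have the \emph{same distribution} if they take each value with the same probability. \emph{Independent} always means mutually independent.

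\medskip
The next lemma provides all the isomorphisms in our constructions.

\begin{lemma}\label{lem:iso}
Let $R$ be a finite set. Let $p,p':Q^n\to R$ have the same distribution, and let $s,s':R\to Q^n$ be injections with $p\circ s=p'\circ s'$. Then $s\circ p\sim s'\circ p'$.
\end{lemma}

\begin{proof}
Set $\pi(s(r))=s'(r)$ for $r\in R$. This is an injection defined on $\Im(s)$. Since $p\circ s=p'\circ s'$, it sends points of $p^{-1}(t)$ to points of $p'^{-1}(t)$, for each $t\in R$. These two sets have the same size, so $\pi$ extends to a permutation of $Q^n$ with $p'\circ\pi=p$. Then $\pi\circ s\circ p=s'\circ p=s'\circ p'\circ\pi$.
\end{proof}

\section{Universal functions}\label{sec:universal}

In this section $n\geq 2$. Let $R=R_1\times\dots\times R_n$ be a product of sets of size at least $2$. A \emph{splitting} of $Q$ is a pair $(u,z)$, where $u=(u_1,\dots,u_n)$ maps $Q$ onto such a product $R$ and $z\in R$, with the following properties:
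\begin{itemize}
\item[(A)] $u_1,\dots,u_n$ are independent;
\item[(B)] $|u^{-1}(z)|\geq |R|$.
\end{itemize}
A function in $F(n,q)$ has \emph{type} $(u,z)$ if it can be written $s\circ p$, where $p:Q^n\to R$ has the same distribution as $u$, the map $s:R\to Q^n$ is injective, and $p\circ s$ is constant with value $z$. By Lemma~\ref{lem:iso}, functions of the same type are isomorphic.

\subsection{Every non-empty digraph produces every type}

\begin{lemma}\label{lem:build}
Let $(u,z)$ be a splitting of $Q$, and let $G$ be a digraph on $[n]$ with at least one arc. Then $G(h)=G$ for some function $h$ of type $(u,z)$.
\end{lemma}

\begin{proof}
Let $J\neq\emptyset$ be the set of vertices that have an out-neighbor, and choose a surjection $\phi:[n]\to J$. By (B), we can also choose an injection $e:R\to u^{-1}(z)$. For $r\in R$ and $i\in[n]$, define $r^i\in R$ by
\[
r^i_k=\begin{cases} r_k&\text{if $\phi(k)\to i$ in $G$,}\\ z_k&\text{otherwise.}\end{cases}
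\]
Let $h=s\circ p$, where
\[
p(x)=\big(u_1(x_{\phi(1)}),\dots,u_n(x_{\phi(n)})\big),\qquad s(r)=\big(e(r^1),\dots,e(r^n)\big).
\]
There are three things to check.

\begin{itemize}
\item[(1)] \emph{$p$ has the same distribution as $u$.}

The letters $x_1,\dots,x_n$ are independent and uniform, so by (A) the $n^2$ variables $u_k(x_j)$ are independent. Hence $p$ has independent components, as $u$ does, and its $k$th component is distributed as $u_k$.

\item[(2)] \emph{$s$ is injective and $p\circ s$ is constant with value $z$.}

For each $k$, the vertex $\phi(k)$ has an out-neighbor $i$, and $r_k$ can be recovered from $e(r^i)$. So $s$ is injective. Every letter of $s(r)$ lies in $u^{-1}(z)$, so $p(s(r))=z$.

\item[(3)] \emph{$G(h)=G$.}

As $e$ is injective, $h_i(x)$ determines, and is determined by, the values $u_k(x_{\phi(k)})$ with $\phi(k)\to i$. No $u_k$ is constant. Thus $h_i$ depends on input $j$ if and only if $j\to i$ in $G$ and $j\in\Im(\phi)$. The second condition follows from the first, since $\Im(\phi)=J$.\qedhere
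\end{itemize}
\end{proof}

\begin{example}
Let $n=3$ and $Q=\{0,1,2\}^3$. Put $u_k(a)=1$ if $a_k=2$, and $u_k(a)=0$ otherwise. With $R=\B^3$ and $z=(0,0,0)$ this is a splitting, and $e$ can be the inclusion of $R$ in $Q$. For the digraph with arcs $1\to2$, $2\to2$ and $2\to3$, take $\phi(1)=1$ and $\phi(2)=\phi(3)=2$. Then
\[
h_1(x)=(0,0,0),\qquad h_2(x)=\big(u_1(x_1),u_2(x_2),u_3(x_2)\big),\qquad h_3(x)=\big(0,u_2(x_2),u_3(x_2)\big).
\]
\end{example}

\subsection{A characterization of universal functions}

We now obtain a splitting from the two digraphs made of loops.

\begin{lemma}\label{lem:extract}
Let $f\in F(n,q)$ be $2$-nilpotent. If $f$ is produced by the $n$ loops and by a single loop, then $f$ is isomorphic to a function of type $(u,z)$ for some splitting $(u,z)$.
\end{lemma}

\begin{proof}
Up to isomorphism, we may assume that $G(f)$ consists of the $n$ loops. Then each $f_k$ is a non-constant function of $x_k$ alone. So $f_1,\dots,f_n$ are independent, and $R=\Im(f)$ is the product of the sets $R_k=\Im(f_k)$, each of size at least $2$. Since $f$ is $2$-nilpotent, $f(R)=\{z\}$ for some $z\in R$.

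\medskip
Choose a permutation $\pi$ such that the only arc in the interaction graph of $g=\pi\circ f\circ\pi^{-1}$ is a loop, say on $v$. Since $g(x)$ is determined by $x_v$, there is a map $u:Q\to R$ with
\[
u(x_v)=\pi^{-1}(g(x))=f(\pi^{-1}(x))\qquad\text{for all }x\in Q^n.
\]
When $x$ is uniform, so are $x_v$ and $\pi^{-1}(x)$. Hence $u$ has the same distribution as $f$. In particular, $u$ is onto $R$ and satisfies (A).

\medskip
The $|R|$ configurations $x$ in $\pi(R)=\Im(g)$ agree outside $v$, because $g_i$ is constant for $i\neq v$. Their letters $x_v$ are therefore distinct, and each satisfies $u(x_v)\in f(R)=\{z\}$. This gives (B). Finally, $f$ has type $(u,z)$: take $p=f$, and let $s$ be the inclusion of $R$ in $Q^n$.
\end{proof}

The following statement contains Theorem~\ref{thm:main}, which is vacuous for $n=1$. It also contains the sharper form given in \cite[Theorem 7]{BPR24}, namely the equivalence of (i) and (iii).

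\begin{theorem}\label{thm:characterization}
For $n,q\geq 2$ and $f\in F(n,q)$, these four properties are equivalent:
\begin{itemize}
\item[(i)] $f$ is universal;
\item[(ii)] $f$ is produced by an acyclic digraph of height $1$, by a single loop, and by the $n$ loops;
\item[(iii)] $f$ is $2$-nilpotent, and is produced by a single loop and by the $n$ loops;
\item[(iv)] $f$ is isomorphic to a function of type $(u,z)$ for some splitting $(u,z)$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Assume (ii), and let $h\sim f$ with $G(h)$ acyclic of height $1$. If $j\to i$ in $G(h)$, then $j$ has no in-neighbor, so $h_j$ is constant. Hence $h_i(h(x))$ is constant for every $i$ (this is the simplest case of Robert's theorem \cite{R86}). As $G(h)$ has an arc, $h$ is not constant, and (iii) follows. Lemma~\ref{lem:extract} shows that (iii) implies (iv). Finally, (iv) implies (i) by Lemma~\ref{lem:build}, since functions of the same type are isomorphic.
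\end{proof}

\subsection{Alphabets that admit a universal function}

By Lemma~\ref{lem:build} and Theorem~\ref{thm:characterization}, $F(n,q)$ contains a universal function if and only if $Q$ has a splitting. What remains is a question on independent events in a space of $q$ equally likely outcomes, a setting studied in \cite{EG87,BE93}. The divisibility found in the proof below is not new: it also follows from the theorem of Baryshnikov and Eisenberg \cite{BE93}, and it corresponds to step (2) in the proof of \cite[Lemma 11]{BPR24}. The splitting used for sufficiency is adapted from step (1) of that proof.

\begin{proof}[\bf Proof of Theorem~\ref{thm:alphabet}]
Suppose that $q=q_1\cdots q_n$ with $\prod_k(q_k-1)\geq 2^n$, so that each $q_k$ is at least $2$. Take $Q=[q_1]\times\dots\times[q_n]$, and put $u_k(a)=1$ if $a_k=1$ and $u_k(a)=0$ otherwise. Then $u$ maps $Q$ onto $\B^n$, its components are independent, and $z=(0,\dots,0)$ has $\prod_k(q_k-1)\geq 2^n$ pre-images. So $(u,z)$ is a splitting.

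\medskip
Conversely, let $(u,z)$ be a splitting. Let $\chi_k:Q\to\B$ be the indicator of the event $u_k=z_k$, and write its mean as $t_k/q_k$ in lowest terms. Since $\chi_k$ is not constant, $0<t_k<q_k$. Choose integers $\alpha_k,\beta_k$ with $\alpha_kt_k+\beta_kq_k=1$. The variables $\alpha_k\chi_k+\beta_k$ are independent, take integer values, and have means $1/q_k$. Therefore
\[
m=\frac{q}{q_1\cdots q_n}=\sum_{a\in Q}\ \prod_{k=1}^n\big(\alpha_k\chi_k(a)+\beta_k\big)
\]
is a positive integer. By (B) and (A),
\[
2^n\leq|R|\leq|u^{-1}(z)|=m\,t_1\cdots t_n\leq(mq_1-1)(q_2-1)\cdots(q_n-1).
\]
So the factorization $q=(mq_1)q_2\cdots q_n$ is as required.
\end{proof}

\begin{corollary}[{\cite[Corollary 1]{BPR24}}]
For $n\geq 2$, the least $q$ for which $F(n,q)$ contains a universal function is $3^n$.
\end{corollary}

\begin{proof}
The choice $q_1=\dots=q_n=3$ satisfies the condition of Theorem~\ref{thm:alphabet}. For any choice satisfying it, put $b_k=(q_k-1)/2$, so that $\prod_k b_k\geq 1$. The AM--GM inequality gives $q_k=1+b_k+b_k\geq 3b_k^{2/3}$, and thus $q\geq 3^n$.
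\end{proof}

\section{Almost universal functions}\label{sec:almost}

We end with a second application of Lemma~\ref{lem:iso}. As in \cite[Theorem 10]{BPR24}, one bit travels along each arc of a fixed cycle cover, and the other arcs only influence information that is discarded at the next step. Thanks to Lemma~\ref{lem:iso}, we need neither an explicit isomorphism nor a separate argument for odd $q$.

\begin{proof}[\bf Proof of Theorem~\ref{thm:hamiltonian}]
Take $Q=\{0,\dots,q-1\}$, and let $c=2$ for part (a) and $c=3$ for part (b). Define $p:Q^n\to\B^n$ by $p(x)_i=1$ if and only if $x_i=c$. Given a coverable digraph $G$ on $[n]$, choose a permutation $\sigma$ of $[n]$ with $\sigma(i)\to i$ for all $i$, and define $s:\B^n\to Q^n$ by
\[
s(r)_i=\begin{cases}
2&\text{if $r_{\sigma(i)}=1$,}\\
1&\text{if $r_{\sigma(i)}=0$ and $r_j=1$ for some in-neighbor $j$ of $i$,}\\
0&\text{otherwise.}
\end{cases}
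\]
The map $s$ is injective, since $s(r)_i$ reveals $r_{\sigma(i)}$. Let $h=s\circ p$. Then $h_i$ reads only the in-neighbors of $i$. It depends on each such in-neighbor $j$, because it vanishes at $(0,\dots,0)$ and becomes non-zero when $x_j$ is changed to $c$. So $G(h)=G$.

\medskip
In part (b), $p\circ s$ is constant with value $(0,\dots,0)$, whatever $G$ is. By Lemma~\ref{lem:iso}, the functions $h$ obtained from the various $G$ are all isomorphic. They are $2$-nilpotent, as $h\circ h=s\circ(p\circ s)\circ p$ is constant and $G$ has an arc.

\medskip
In part (a), we have $p(s(r))_i=r_{\sigma(i)}$. Permuting the components of a function gives an isomorphic function and relabels its interaction graph. So it suffices to treat the digraphs $G$ containing the cycle $1\to2\to\dots\to n\to1$. For all of these we can use the same $\sigma$, hence the same $p\circ s$, and Lemma~\ref{lem:iso} again shows that the functions $h$ are all isomorphic. Since $p\circ s$ is a permutation and $h\circ s=s\circ(p\circ s)$, the function $h$ permutes its set of images $\Im(s)$. It therefore has exactly $2^n$ periodic points.
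\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\begin{itemize}
\item
The complexity of recognizing universal functions is asked for in \cite{BPR24}. Theorem~\ref{thm:characterization} turns this into a question about writing the distribution of $f$ as a product of $n$ non-trivial distributions. We have not tried to settle it.
\item
The proof of Theorem~\ref{thm:hamiltonian}(b) uses four letters. Over three letters, is there a single function produced by all the coverable digraphs on $[n]$?
\end{itemize}

\end{document}
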